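\documentclass[11pt,a4paper]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{par}
\DeclareMathOperator{\Bor}{Bor}
\title{Multiplicative graphs and the Helly property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $K$ is multiplicative if $G\times H\to K$ forces $G\to K$ or $H\to K$. Tardif and Wrochna proved a strong form of this property for graphs in which no edge lies in two squares. We prove the strong form whenever the neighbourhoods of $K$ have a local Helly property and its fundamental group contains no $\ZZ^2$. This covers their graphs, the circular cliques below $4$, and many graphs with arbitrarily many squares on each edge. We also prove their conjecture on powers of graphs of high girth, classify the multiplicative connected subcubic cores, and construct a multiplicative graph that is not strongly multiplicative.

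We do not characterise all multiplicative graphs, but we settle the weak version of that problem. A homomorphism $G\times H\to K$ forces a bound on $\min\{\chi(G),\chi(H)\}$ if and only if no odd closed walk has order two in the fundamental group of $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

Hedetniemi conjectured that the tensor product of two graphs needs as many colours as the more easily coloured factor. Write $G\to K$ if there is a homomorphism from $G$ to $K$, and call $K$ \emph{multiplicative} if $G\times H\to K$ implies $G\to K$ or $H\to K$. The conjecture then asks for all cliques to be multiplicative. El-Zahar and Sauer~\cite{ES85} confirmed this for $K_3$. Shitov~\cite{Shi19} refuted it for large cliques, and Tardif~\cite{Tar23} for every $K_n$ with $n\ge4$.

The question of which graphs are multiplicative has outlived the conjecture. Positive answers were found for odd cycles~\cite{HHMN88}, for circular cliques $K_{p/q}$ with $p/q<4$~\cite{Tar05}, and for graphs without squares, that is, without $4$-cycles~\cite{Wro17}. Tardif and Wrochna~\cite{TW19} added the graphs with each edge in at most one square, and the third powers of graphs of girth greater than $12$. The recent accounts~\cite{Zhu25,DMSS26} record no later class. We show that all these classes have one metric property in common, and that this property leads to many more examples.

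\subsection{Multiplicativity and strong multiplicativity}

Following~\cite{TW19}, $K$ is \emph{strongly multiplicative} if, for all connected graphs $G,H$ with odd cycles $C\subseteq G$ and $D\subseteq H$,
\[(G\times D)\cup(C\times H)\to K\quad\text{implies}\quad G\to K\ \text{ or }\ H\to K.\]
Such graphs are multiplicative. Our starting point is the following result.

\begin{theorem}[\cite{TW19}]\label{thm:TW}
If no edge of $K$ lies in two squares, then $K$ is strongly multiplicative.
\end{theorem}

A \emph{trace} at a vertex $z$ is a non-empty set of the form $N(z)\cap N(s)$, where $s$ is any vertex. We call $K$ \emph{locally Helly} if, for every $z$, any pairwise intersecting traces at $z$ have a common vertex. We write $\pi(K)$ for the fundamental group of $K$ with all its squares filled in.

\begin{theorem}\label{thm:main}
Let $K$ be a locally Helly graph such that the fundamental group of each component contains no $\ZZ^2$. Then $K$ is strongly multiplicative.
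\end{theorem}

The proof uses none of the earlier multiplicativity results. The theorem applies to $K_{p/q}$ for $2<p/q<4$, because the traces at a vertex are subarcs of an arc and the group is $\ZZ$~\cite{Wro17}. For another application, let the \emph{link} of $z$ be the graph on $N(z)$ in which two vertices are adjacent if they have a common neighbour other than $z$.

\begin{corollary}\label{cor:links}
If $K$ has no $K_{2,3}$ subgraph and no link has a cycle of length $3$ or $4$, then $K$ is strongly multiplicative.
\end{corollary}

Theorem~\ref{thm:TW} is the case where every link has maximum degree at most one. In Corollary~\ref{cor:links} an edge may lie in any number of squares.

For odd $k$, the power $P_k(K)$ joins the ends of all walks of length $k$ in $K$. This operation has a right adjoint $P_k^{-1}$~\cite{HT10}. The next statement was conjectured in~\cite{TW19} and proved there for $k=3$.

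\begin{theorem}\label{thm:powers}
If $k$ is odd and $K$ has girth greater than $4k$, then $P_k^{-1}(P_k(K))$ is homomorphically equivalent to $K$, and $P_k(K)$ is strongly multiplicative.
\end{theorem}

Tardif and Wrochna observed that every available proof of multiplicativity gave the strong form. The two notions are nevertheless different.

\begin{theorem}\label{thm:notstrong}
Some multiplicative graph is not strongly multiplicative.
\end{theorem}

\subsection{Towards a characterisation}

Neither hypothesis of Theorem~\ref{thm:main} can be dropped. The product of two square-free graphs is locally Helly, and it is not multiplicative if neither factor maps to the other. The Helly condition is the exact criterion for subcubic cores. (A \emph{core} is a graph all of whose endomorphisms are automorphisms.)

\begin{theorem}\label{thm:subcubic}
For a connected core $K$ of maximum degree at most $3$, the following are equivalent: $K$ is multiplicative; $K$ is strongly multiplicative; $K$ is locally Helly; $K$ is not $K_4$ and has no subgraph isomorphic to the cube minus a vertex.
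\end{theorem}

It was announced in~\cite{TW19} that one graph containing this subgraph, whose fundamental group is free, fails to be \emph{strongly} multiplicative.

A characterisation of all multiplicative graphs remains open. We do obtain one for the weaker property of bounding the chromatic number of a factor. The \emph{Borsuk graph} $\Bor(S^m,\eps)$ has the points of the unit sphere $S^m$ as vertices, with $x\sim y$ when $|x+y|<\eps$.

\begin{theorem}\label{thm:weak}
For a graph $K$ of maximum degree $\Delta$, the following are equivalent.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item There is an $N$ such that $G\times H\to K$ implies $\min\{\chi(G),\chi(H)\}\le N$.
\item This holds with $N=\Delta^2+1$.
\item No odd closed walk has order two in the fundamental group of its component.
\item There is no $\eps>0$ with $\Bor(S^2,\eps)\to K$.
\end{enumerate}
\end{theorem}

Every multiplicative graph satisfies (i). Raanes~\cite{Raa26} recently announced that $K_4$ does not, by an argument that would give (i)$\Rightarrow$(iv). We use his idea of multiplying Borsuk graphs for cyclic groups of coprime orders. However, the equivariant map into $S^2$ on which his preprint relies does not exist (Remark~\ref{rem:gap}). The idea does work with $S^3$, and we add a step that lowers the dimension to two. The converse implication is new.

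\subsection{Organization}

Section~\ref{sec:covers} collects facts about covers, and Section~\ref{sec:helly} proves Theorem~\ref{thm:main}. Powers are treated in Section~\ref{sec:powers}. Section~\ref{sec:obstacles} proves Theorems~\ref{thm:notstrong} and~\ref{thm:subcubic}, and Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}. One local-to-global argument is deferred to the appendix.

\section{Walks and covers}\label{sec:covers}

Graphs have no loops. Apart from covers and other auxiliary graphs, they are finite. Two walks are \emph{equivalent} if they differ by insertions and deletions of closed subwalks of length $2$ or $4$. In a connected rooted graph $K$, the classes of closed walks at the root form the group $\pi(K)$, written $\pi(K,r)_{/\diamondsuit}$ in~\cite{TW19}. The classes of all walks from the root are the vertices of the \emph{universal cover} $\Uu(K)$. Equivalent walks have the same length modulo $2$. So each group element and each vertex $x$ of $\Uu(K)$ has a parity $\pr(x)$, and we call it even or odd accordingly.

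We use the following facts; see~\cite{Mat17} and~\cite[Section~4 and Appendix~C]{TW19}.
\begin{enumerate}[label=(U\arabic*)]
\item The graph $\Uu(K)$ is connected and properly $2$-coloured by $\pr$. It is \emph{simply connected}, meaning that its own group is trivial. The group $\pi(K)$ acts freely on it, and the quotient map $\tau\colon\Uu(K)\to K$ is bijective on first and on second neighbourhoods. In particular, an element that moves some vertex by distance at most $2$ is trivial, and closed walks of length $4$ lift to closed walks.
\item A homomorphism $\phi\colon G\to K$ induces a group homomorphism $\phi_*\colon\pi(G)\to\pi(K)$ and a $\phi_*$-equivariant lift $\tilde\phi\colon\Uu(G)\to\Uu(K)$. Both preserve parity. Conversely, a homomorphism $\Uu(G)\to\Uu(K)$ that is equivariant along some group homomorphism descends to $G\to K$.
\item For connected non-bipartite $G$ and $H$, projecting walks identifies $\pi(G\times H)$ with
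\[\Pi(G,H)=\{(x,y)\in\pi(G)\times\pi(H):\pr(x)=\pr(y)\}.\]
It identifies $\Uu(G\times H)$ with the pairs of equal parity in $\Uu(G)\times\Uu(H)$. The distance between two such pairs is the larger of the two coordinate distances.
\end{enumerate}

In a connected bipartite graph with an edge, the \emph{half-ball} $B(v,r)$ is the set of ends of walks of length exactly $r$ from $v$. Two half-balls $B(u,r)$ and $B(v,s)$ lying in the same colour class meet if and only if $d(u,v)\le r+s$.

\section{Locally Helly graphs}\label{sec:helly}

In the lemmas of this section, $K$ is connected, locally Helly and has an edge, and $U=\Uu(K)$.

\subsection{Straightening}

\begin{lemma}\label{lem:helly}
Every family of pairwise intersecting half-balls of $U$ has a common vertex. Moreover, $\pi(K)$ is biautomatic.
\end{lemma}

The first assertion says that $U$ is an absolute retract of bipartite graphs in the sense of~\cite{BDS87}. We deduce the lemma from known results on Helly graphs in Appendix~\ref{app:helly}.

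Our main tool says that a map which does not stretch large distances can be replaced by a homomorphism. Its proof is modelled on the diameter-shrinking proof of the fixed clique theorem for Helly graphs (see~\cite{CCGHO}).

\begin{lemma}\label{lem:straight}
Let a group $\Lambda$ act freely on a connected graph $X$ with a proper $2$-colouring $\pr$, and let $\rho\colon\Lambda\to\pi(K)$ be a homomorphism. Suppose that $f\colon V(X)\to V(U)$ is $\rho$-equivariant, preserves parity, and for some integer $m$ satisfies
\begin{equation}\label{eq:m}
d(f(x),f(y))\le\max\{m,d(x,y)\}\qquad\text{for all }x,y.
\end{equation}
Then there is a $\rho$-equivariant graph homomorphism $X\to U$.
\end{lemma}

\begin{proof}
If $m\le2$, then $f$ is a homomorphism by parity. For $m\ge3$ we find a map with the same properties for $m-1$. Put
\[r_x(u)=\max_y\big(d(f(y),u)-d(x,y)\big),\qquad F(x)=\bigcap_{u}B(u,r_x(u)).\]
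The maximum is finite by~\eqref{eq:m}, and $|r_x(u)-r_y(u)|\le d(x,y)$. Each half-ball $B(u,r_x(u))$ lies in the class $\pr(x)$ and contains $f(x)$. For $v\in F(x)$ and $v'\in F(x')$ we have
\begin{align*}
d(v,v')\le r_x(v')&\le\max_{y,y'}\big(d(f(y),f(y'))-d(x,y)-d(x',y')\big)\\
&\le\max\{m,d(x,x')\}.
\end{align*}

Let $R_{xy}$ be the largest integer that is at most $\max\{m-1,d(x,y)\}$ and has the parity of $d(x,y)$. Then $R_{xy}\ge\max\{m-2,d(x,y)\}$. Fix $x$. To the half-balls defining $F(x)$, add the half-balls $B(v,R_{xy})$ for all $y$ and all $v\in F(y)$. These also lie in the class $\pr(x)$.

An old and a new half-ball meet, since $d(u,v)\le r_y(u)\le r_x(u)+R_{xy}$. For $v\in F(y)$ and $v'\in F(y')$ we have
\[R_{xy}+R_{xy'}\ge\max\{2m-4,d(y,y')\}\ge d(v,v')-1,\]
and parity improves the last bound to $d(v,v')$. So two new half-balls meet as well.

By Lemma~\ref{lem:helly} the whole family has a common vertex $f'(x)$. Choose it for one $x$ in each orbit and extend equivariantly. Since $f'(y)\in F(y)$, we get $d(f'(x),f'(y))\le R_{xy}\le\max\{m-1,d(x,y)\}$.
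\end{proof}

\begin{lemma}\label{lem:group}
The group $\pi(K)$ is torsion-free. If it contains no $\ZZ^2$, then the centraliser of every non-trivial element is cyclic.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite subgroup. Let $X$ be the complete bipartite graph on $\Lambda\times\{0,1\}$ with $\pr(x,i)=\pr(x)+i$. Apply Lemma~\ref{lem:straight} to the bounded map $(x,i)\mapsto xu_i$, where $u_i$ is a vertex of parity $i$. The image of the resulting homomorphism is $\Lambda$-invariant and has diameter at most $2$. So $\Lambda$ is trivial by (U1).

Let $Z$ be the centraliser of $a\ne1$. Centralisers and central quotients of biautomatic groups are biautomatic~\cite{GS91,Mos97}, so $Z/\langle a\rangle$ is biautomatic. An infinite automatic group has an element of infinite order~\cite{Eps92}, and here such an element would give a $\ZZ^2$ in $Z$. Thus $Z$ is virtually cyclic. Being torsion-free, it is cyclic.
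\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\phi\colon(G\times D)\cup(C\times H)\to K$, and choose the root in $C\times D$. Let $\gamma$ and $\delta$ generate the infinite cyclic groups $\pi(C)$ and $\pi(D)$. Put
\[\Lambda_1=\phi_*\Pi(G,D),\quad \Lambda_2=\phi_*\Pi(C,H),\quad a=\phi_*(\gamma^2,1),\quad b=\phi_*(1,\delta^2).\]
Both $a$ and $b$ lie in $\Lambda_1\cap\Lambda_2$. The element $b$ is central in $\Lambda_1$, and $a$ is central in $\Lambda_2$. The three cases in the next lemma are those of~\cite{Wro17}.

\begin{lemma}\label{lem:cases}
If $a=1$, or $b=1$, or $\Lambda_1\cup\Lambda_2$ lies in a cyclic group, then $G\to K$ or $H\to K$.
\end{lemma}

\begin{proof}
Let $n=|D|$, so that $\delta$ translates the path $\Uu(D)$ by $n$. Let $\tilde\phi$ be the lift of the restriction of $\phi$ to $G\times D$.

Suppose $b=1$. Then $\rho(x)=\phi_*(x,\delta^j)$, for any $j\equiv\pr(x)\pmod 2$, defines a homomorphism $\pi(G)\to\pi(K)$. For one $v$ in each orbit of $\Uu(G)$, choose $w\in\Uu(D)$ of the same parity and put $f(v)=\tilde\phi(v,w)$. Extend $f$ equivariantly. Every value $f(v)$ then has the form $\tilde\phi(v,w)$, and this value does not change when $w$ is replaced by $\delta^2w$. When comparing two values, we may therefore take $d(w,w')\le n$. By (U3), $f$ satisfies~\eqref{eq:m} with $m=n$. Lemma~\ref{lem:straight} and (U2) give $G\to K$. The case $a=1$ is symmetric.

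Now let $a,b\ne1$ and $\Lambda_1\cup\Lambda_2\subseteq\langle t\rangle$. The element $\phi_*(\gamma,\delta)$ is odd, so $t$ is odd, and $t$ has infinite order. Write $a=t^{2\beta'}$ and $b=t^{2\beta}$. Then $\phi_*(\gamma,\delta)=t^{\beta'+\beta}$, so $\beta'+\beta$ is odd. By symmetry we may assume that $\beta$ is even. The rule
\[\phi_*(x,\delta^j)=t^{\alpha(x)+j\beta}\]
defines a homomorphism $\alpha\colon\pi(G)\to\ZZ$ with $\alpha(x)\equiv\pr(x)\pmod 2$. Hence $\rho(x)=t^{\alpha(x)}$ preserves parity, and there is a $\rho$-equivariant parity-preserving map $f\colon V(\Uu(G))\to V(U)$. We show that it satisfies~\eqref{eq:m}.

Let $\ell=\lim_j d(u,t^ju)/j$. This does not depend on $u$, and $d(u,t^ju)\ge\ell|j|$ for all $u$ and $j$ by subadditivity. Fix $v\in\Uu(G)$ and put $M=\sup_{x\ne1}|\alpha(x)|/d(v,xv)$. This is finite because $\pi(G)$ acts freely with finite quotient.

For $x\ne1$ and $L=d(v,xv)$, the elements $(x^{2n},\delta^{\pm2L})$ move a vertex $(v,w)$ by at most $2nL$. Applying $\tilde\phi$ with the appropriate sign gives $\ell\,(2n|\alpha(x)|+2L|\beta|)\le2nL$. Thus
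\[\ell M+\ell|\beta|/n\le1.\]
As $\beta\ne0$, it follows that $\ell M<1$, whether or not $\ell=0$.

Choose $\ell'>\ell$ with $\ell'M<1$. For fixed $u$ we have $d(u,\rho(x)u)\le\ell'M\,d(v,xv)+O(1)$. There are finitely many orbits of vertices, so $d(f(v_1),f(v_2))\le\ell'M\,d(v_1,v_2)+O(1)$ for all $v_1,v_2$. This implies~\eqref{eq:m} for some $m$, and so $G\to K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The domain of $\phi$ is connected, so we may assume that $K$ is connected. Suppose $a,b\ne1$. Their centralisers $Z(a)\supseteq\Lambda_2$ and $Z(b)\supseteq\Lambda_1$ are cyclic by Lemma~\ref{lem:group}. Since $a\in Z(b)$, we have $Z(b)\subseteq Z(a)$. So Lemma~\ref{lem:cases} applies in every case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:links}]
Without $K_{2,3}$, the traces at $z$ are $N(z)$, the edges of the link, and some singletons. They have the Helly property because the link has no triangle. The complex obtained by filling the squares of $K$ is non-positively curved, by Gromov's link condition. By the flat torus theorem~\cite{BH99}, a $\ZZ^2$ in its fundamental group would give a flat plane in its universal cover, and hence a $4$-cycle in a link.
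\end{proof}

\section{Adjoint functors}\label{sec:powers}

The adjunction says that $P_k(G)\to L$ if and only if $G\to P_k^{-1}(L)$. As in~\cite{TW19}, the proof below takes medians of an odd number of values. Here the values are distances.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
We may assume that $K$ is connected and has an edge. Let $T$ be the tree $\Uu(K)$.

If $X$ is simply connected, then so is $P_k(X)$. Indeed, an edge spanning a path $v_0\dots v_j$ is equivalent to $v_0v_{j-2}v_{j-1}v_j$, and hence by induction to the path. Non-trivial elements of $\pi(K)$ move every vertex of $T$ by more than $4k$. So $P_k(T)\to P_k(K)$ is bijective on first and second neighbourhoods. It is therefore the universal cover, and $\pi(P_k(K))=\pi(K)$ is free. Neighbourhoods in $P_k(T)$ are half-balls of $T$, which have the Helly property. By Theorem~\ref{thm:main}, $P_k(K)$ is strongly multiplicative.

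The adjunction gives $K\to P_k^{-1}(P_k(K))$. For the reverse homomorphism, it suffices to show that $P_k(G)\to P_k(K)$ implies $G\to K$, for $G$ connected with an edge. Let $X=\Uu(G)$. The composite $P_k(X)\to P_k(G)\to P_k(K)$ lifts to an equivariant parity-preserving homomorphism $f\colon P_k(X)\to P_k(T)$. For $i\in\ZZ_k$, put
\[q^i_x(u)=\min\{d(f(y),u)+j: j\ge0,\ j\equiv i\ (\mathrm{mod}\ k),\ y\in B(x,j)\},\]
where distances and half-balls are taken in $T$ and $X$. Let $r_x(u)$ be the median of these $k$ numbers. All of them have parity $\pr(x)+\pr(u)$.

If $x\sim x'$, then $q^{i+1}_{x'}\le q^i_x+1$, so $|r_x-r_{x'}|\le1$. The map $f$ does not stretch walks of length divisible by $k$, so $q_x^i(u)+q_x^{-i}(v)\ge d(u,v)$. Any two majorities in $\ZZ_k$ intersect, and hence $r_x(u)+r_x(v)\ge d(u,v)$. We can thus choose $f'(x)\in\bigcap_uB(u,r_x(u))$ equivariantly. The map $f'$ stays within bounded distance of $f$. By Lemma~\ref{lem:straight}, it remains to show that $f'$ does not stretch large distances.

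Let $x_0\dots x_L$ be a geodesic in $X$. Put $w=f'(x_0)$, $w'=f'(x_L)$ and $y_t=f(x_t)$, and suppose $d(w,w')>L$. The differences
\[d(w,y_{t+k})-d(w,y_t)\qquad\text{and}\qquad d(w',y_t)-d(w',y_{t+k})\]
are at most $k$. Along each residue class of $t$ modulo $k$, each of them sums to at least $L-O(1)$. So both equal $k$ for all but a bounded number of $t$.

For large $L$, there is therefore an $s$ such that both equal $k$ whenever $s-k<t\le s$. For these $t$, the geodesic from $w$ to $w'$ in the tree passes through $y_t$ and then $y_{t+k}$. With $z=x_s$ and $i=s-t$, we obtain
\[q^i_z(w)+q^{-i}_z(w')\le d(w,y_t)+i+d(w',y_{t+k})+k-i=d(w,w').\]
Taking medians gives $r_z(w)+r_z(w')\le d(w,w')$. On the other hand,
\[2d(w,w')\le r_{x_0}(w')+r_{x_L}(w)\le r_z(w')+r_z(w)+L.\]
Hence $d(w,w')\le L$, a contradiction.
\end{proof}

\section{Extensions and obstacles}\label{sec:obstacles}

\subsection{Multiplicative but not strongly multiplicative}

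\begin{proof}[Proof of Theorem~\ref{thm:notstrong}]
Let $L$ be a connected square-free graph with a triangle $C$ and with $\chi(L)\ge7$. Put $K=(L\times C)\cup(C\times L)$. Each of the two parts is $3$-colourable, so $\chi(K)\le6$ and $L\not\to K$. The identity map shows that $K$ is not strongly multiplicative.

\emph{The graph $K$ is locally Helly.} Since $L$ is square-free, every trace at $(g,h)$ is the whole neighbourhood, a singleton, a \emph{row} $N_L(g)\times\{h_1\}$ or $N_C(g)\times\{h_1\}$, or a similarly defined \emph{column}. Intersecting rows are nested, and so are intersecting columns. This gives the Helly property.

\emph{The group of $K$.} A square of $L\times L$ has the form $(g,h_1),(g_1,h),(g,h_2),(g_2,h)$. If it lies in $K$, then both edges $gg_i$ or both edges $hh_j$ lie in $C$. So it lies in one of the two parts. By van Kampen's theorem,
\[\pi(K)=\Pi(L,C)*_{\Pi(C,C)}\Pi(C,L).\]
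Consider the action on the Bass--Serre tree~\cite{Ser80}. The subgroup $\pi(C)$ is a free factor of $\pi(L)$, and hence malnormal. So if an element of $\Pi(C,C)$ fixes a second edge at one end of the base edge, its first coordinate is trivial. If it does so at the other end, its second coordinate is trivial. Thus only the identity fixes a path of length $3$ pointwise.

\emph{The graph $K$ is multiplicative.} Let $\phi\colon G\times H\to K$. We may assume that $G$ and $H$ are connected and non-bipartite. Let $\Lambda=\phi_*\Pi(G,H)$, and let $A,B\le\Lambda$ be the images of the even subgroups of $\pi(G)$ and $\pi(H)$. These subgroups are finitely generated and normal, they commute, and $AB$ has index at most $2$. If one of them is trivial, Lemma~\ref{lem:cases} applies. Assume that neither is.

Suppose that each of $A,B$ fixes a vertex of the tree. As they commute, they fix a common vertex. Then $\Lambda$ has a finite orbit, so it also fixes a vertex. Say that $\Lambda$ is conjugate into $\Pi(L,C)$. The composite of $\phi$ with the second projection $K\to L$ then lifts to $\Uu(L)/\pi(C)$, which is a triangle with trees attached. So $G\times H\to K_3$, and one factor maps to $K_3\subseteq K$.

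Otherwise one of them, say $A$, contains an element that translates an axis. The group $B$ commutes with this element, so it acts on the axis by translations, and this action is faithful. As $B$ is non-trivial and normal, $\Lambda$ preserves the axis, and it too acts faithfully. It is torsion-free by Lemma~\ref{lem:group}, and hence cyclic. Lemma~\ref{lem:cases} applies again.
\end{proof}

\subsection{Subcubic graphs}

In the proof below, we show that a colouring of an exponential graph is decided in an arbitrarily small region. Localisation of this kind also underlies the counterexamples in~\cite{Shi19,Tar23}.

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
In a core, no neighbourhood is contained in another. So $K$ has no $K_{2,3}$, and it is locally Helly exactly when no link is a triangle. In that case Corollary~\ref{cor:links} applies.

Suppose the link of $z$ is a triangle $a_1a_2a_3$. Let $b_i\ne z$ be the common neighbour of the two $a_j$ with $j\ne i$. The $b_i$ are distinct and $b_i\not\sim a_i$. If some $b_i$ equals $a_i$, the degree bound forces $K=K_4$, which is not multiplicative~\cite{Tar23}. Otherwise these seven vertices and nine edges form a copy $Y$ of the cube minus a vertex. Conversely, $K_4$ and $Y$ both have a triangular link. It remains to show that a core containing $Y$ is not multiplicative.

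\emph{Step 1: the cover.} Each $b_i$ has a third neighbour $c_i$, since $N(b_i)\not\subseteq N(z)$. If $b_ic_i$ lies in a square, then two of the $c_j$ coincide, say $c_1=c_2$. Sending every $a_j$ to $a_1$, and $z$ and $b_1$ to $b_2$, would then be a non-injective endomorphism. So the edges $b_ic_i$ lie in no square. Their lifts to the simply connected graph $U=\Uu(K)$ are therefore bridges.

As $Y$ is simply connected, it lifts to disjoint copies $\gamma\tilde Y$ with $\gamma\in\pi(K)$. Each copy is attached to the rest of $U$ by three bridges, indexed by $1,2,3$. Let $\Gamma_{ij}$ be the set of $\gamma\ne1$ such that paths from $\tilde Y$ to $\gamma\tilde Y$ leave by bridge $i$ and arrive by bridge $j$. Then
\[\Gamma_{ij}^{-1}=\Gamma_{ji},\qquad\Gamma_{ij}\Gamma_{kl}\subseteq\Gamma_{il}\quad\text{for }j\ne k.\]
We claim that every $\Gamma_{ij}$ contains elements of both parities.

Delete the edges of $Y$ from $K$. If $b_i$ and $b_j$, with $i\ne j$, are then in the same component, a path between them shows that $\Gamma_{ij}\ne\emptyset$. If $b_i$ is the only one of the three in its component, that component is non-bipartite, since otherwise it folds onto an edge of $Y$. An odd closed walk in it shows that $\Gamma_{ii}\ne\emptyset$. The product rule now gives $\Gamma_{ij}\ne\emptyset$ for all $i\ne j$. It then gives $\Gamma_{ii}\supseteq\Gamma_{ij}\Gamma_{ki}\ne\emptyset$, where $i,j,k$ are distinct.

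The core $K$ is non-bipartite, so some $\Gamma_{kl}$ contains an odd element $\gamma$. Choose $k'\ne k$ and $l'\ne l$ with $k'\ne l'$, and take $x\in\Gamma_{ik'}$ and $y\in\Gamma_{l'j}$. Then $xy$ and $x\gamma y$ lie in $\Gamma_{ij}$ and have different parities. This proves the claim.

\emph{Step 2: winning sets.} Suppose that $K$ is multiplicative. Let $S$ be the sphere of dimension $\chi(K)$. By the Borsuk--Ulam and de Bruijn--Erd\H{o}s theorems, every Borsuk graph on $S$ has a finite subgraph that does not map to $K$. Form a graph on all functions $S\to V(K)$, in which $f\sim g$ if, for some $\eps>0$, we have $f(x)\sim g(y)$ whenever $|x+y|<\eps$. Every finite subgraph $H$ of it satisfies $\Bor(S,\eps)\times H\to K$ for small $\eps$, and so $H\to K$. By compactness, the whole graph has a homomorphism $\Phi$ to $K$. Since $K$ is a core, we may assume that $\Phi$ sends each constant function to its value.

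A function $f\colon S\to N(z)$ is adjacent to the constant $z$, so $\Phi(f)=a_i$ for some $i$. We then say that the set $f^{-1}(a_i)$ \emph{wins}. Whenever three sets cover $S$, one of them contains a winning set. We claim:
\begin{equation}\label{eq:win}
\text{if $A$ and $A'$ win, then $\overline A$ meets both $\overline{A'}$ and $-\overline{A'}$.}
\end{equation}
Let $A$ come from $f$ and $a_i$, and let $A'$ come from $f'$ and $a_j$. For $\gamma\in\Gamma_{ij}$, take a geodesic $v_0\dots v_r$ from $\tilde a_i$ to $\gamma\tilde a_j$. We can choose it so that
\[\tau v_1=\tau v_{r-1}=z,\qquad\tau v_3=b_i,\qquad\tau v_{r-3}=b_j.\]
By Step 1, $r$ can have either parity.

Suppose that $A$ and $(-1)^rA'$ are at distance greater than $r\eps$ for some $\eps>0$. Let $A_s$ be the $s\eps$-neighbourhood of $A$. Put $f_0=f$ and $f_{r-2}=f'$. For $0<s<r-2$, let $f_s$ equal $\tau v_s$ on $(-1)^sA_s$ and $\tau v_{s+2}$ elsewhere. Then $f_s\sim f_{s+1}$ for every $s$. In the intermediate steps, the only pair of values that may be non-adjacent is $\tau v_s,\tau v_{s+3}$, and it does not occur at nearly antipodal points. In the first and last steps, the same holds for the pairs $a_i,b_i$ and $b_j,a_j$.

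Each $f_s$ is adjacent to the constant $\tau v_{s+1}$. So $\Phi(f_s)=\tau w_s$ for a unique neighbour $w_s$ of $v_{s+1}$. Closed $4$-walks lift, and hence $w_s\sim w_{s+1}$. But $w_0=v_0$ and $w_{r-2}=v_r$, which contradicts $d(v_0,v_r)=r$. This proves~\eqref{eq:win}.

\emph{Step 3: localisation.} Call a closed set \emph{heavy} if every neighbourhood of it contains a winning set. The sphere $S$ is heavy. If a union $E_1\cup E_2$ of closed sets is heavy, then so is $E_1$ or $E_2$. Otherwise they have open neighbourhoods $O_1,O_2$ containing no winning set, and so $S\setminus(O_1\cup O_2)$ contains one. That set is at positive distance from a winning set close to $E_1\cup E_2$, contrary to~\eqref{eq:win}.

It follows that there are heavy sets, and hence winning sets, of arbitrarily small diameter. For such a set $A$, the closures of $A$ and $-A$ are disjoint. This contradicts~\eqref{eq:win}.
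\end{proof}

\section{Bounding the chromatic number of a factor}\label{sec:weak}

We now prove Theorem~\ref{thm:weak}. The implication (ii)$\Rightarrow$(i) is trivial.

\subsection{Odd elements of order two}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
Let $\phi\colon G\times H\to K$ with $\chi(G),\chi(H)>\Delta^2+1$. We may assume that all three graphs are connected. Then $\Delta\ge1$, and $G$ and $H$ are non-bipartite. Put $U=\Uu(K)$, and put $\theta(y)=\phi_*(1,y)$ for even $y\in\pi(H)$. Fix an edge $v_0v_1$ of $\Uu(G)$ with $\pr(v_i)=i$. Then $\psi(w)=\tilde\phi(v_{\pr(w)},w)$ is a homomorphism $\Uu(H)\to U$, and $\psi(yw)=\theta(y)\psi(w)$ for even $y$.

Let $M$ be the graph of all functions $F\colon\pi(H)\to V(U)$ such that $F(yy')=\theta(y)F(y')$ for even $y$, with pointwise adjacency. Such a function is determined by two values. So $M\cong U\times U$, which has maximum degree at most $\Delta^2$. The group $\pi(H)$ acts on $M$ by $(yF)(y')=F(y'y)$. The map $w\mapsto(y'\mapsto\psi(y'w))$ is an equivariant homomorphism $\Uu(H)\to M$. Hence $H$ maps to the quotient of $M$, whose degrees are also at most $\Delta^2$.

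As $\chi(H)>\Delta^2+1$, the quotient has a loop: $F\sim yF$ for some $F$ and $y$. Then
\[F(1)\sim F(y)\sim F(y^2)=\theta(y^2)F(1).\]
By (U1), $y$ is odd and $\phi_*(1,y^2)=1$. Symmetrically, $\phi_*(x^2,1)=1$ for some odd $x\in\pi(G)$. So $\phi_*(x,y)$ is odd and has order two.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(iii)]
This step is standard. We may assume that $K$ is connected. The \emph{box complex} $\mathrm{Hom}(K_2,K)$ is the space of pairs $(\mu,\nu)$ of probability vectors on $V(K)$ whose supports are completely joined. It has the involution $(\mu,\nu)\mapsto(\nu,\mu)$. The quotient has fundamental group $\pi(K)$, and odd elements lift to paths from a point to its image~\cite{Mat17,TW19}.

An odd element of order two therefore gives a null-homotopic equivariant map from $S^1$ to the box complex. This extends to an equivariant map from $S^2$. Send each point of $S^2$ to a vertex of largest $\mu$-weight. That weight is at least $1/|V(K)|$, so uniform continuity makes this a homomorphism $\Bor(S^2,\eps)\to K$ for small $\eps$.
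\end{proof}

\subsection{Products that map to a Borsuk graph}

Write $e(\theta)=\exp(\pi\sqrt{-1}\,\theta)$. For distinct odd primes $p$ and $q$, the numbers $\omega=-e(1/p)$ and $\eta=-e(1/q)$ have orders $p$ and $q$. The next lemma replaces the equivariant map used in~\cite{Raa26}.

\begin{lemma}\label{lem:S3}
Let $S$ be the unit sphere of $\CC^n$. There is a continuous map $u=(u_1,u_2)\colon S\times S\to S^3\subseteq\CC^2$ with $u(\omega^jx,\eta^ly)=(\omega^ju_1(x,y),\eta^lu_2(x,y))$ for all $j,l$.
\end{lemma}

\begin{proof}
Let $B_p=S^\infty/\langle\omega\rangle$ and $B_q=S^\infty/\langle\eta\rangle$. It suffices to find a section of the sphere bundle of the sum of the two associated complex line bundles over $B_p\times B_q$. On each summand of $B_p\vee B_q$, one of the line bundles is trivial. As $S^3$ is connected, there is a section over the wedge.

The obstructions to extending it lie in $H^{k+1}(B_p\times B_q,B_p\vee B_q;\pi_k(S^3))$. The coefficients are constant because the structure group is connected. The reduced homology of $B_p$ is $p$-torsion and that of $B_q$ is $q$-torsion, so these groups vanish by the K\"unneth formula.
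\end{proof}

To descend to $S^2$, we replace both factors by graphs of directed walks, as in~\cite{PR81}. A vertex of the product then sees a large square array of values of $u$, and we colour it by a local rule. Odd closed walks of order two play a similar part in the continuous colourings of $\ZZ^2$-actions in~\cite{GJKS}.

\begin{proof}[Proof of (i)$\Rightarrow$(iv)]
Given $\eps>0$ and $N$, we construct $G$ and $H$ with $\chi(G),\chi(H)>N$ and $G\times H\to\Bor(S^2,\eps)$. They will be infinite, but finite subgraphs suffice by the de Bruijn--Erd\H{o}s theorem. We regard the unit circle as the equator of $S^2$, and we use the maximum norm on $\RR^2$.

\emph{Step 1: tiles.} To each labelling $t\colon\ZZ^2\to\{1,2\}$ we assign a continuous map $M_t\colon\RR^2\to S^2$ with two properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item On each closed unit square of the grid, $M_t$ depends only on the labels of the corners. If these all equal $k$, then $M_t(\theta)=e(\theta_k)$ there.
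\item Translating both $t$ and $\theta$ by $w\in\ZZ^2$, where $w_1\equiv w_2\pmod2$, multiplies $M_t(\theta)$ by $(-1)^{w_1}$.
\end{enumerate}
Define the maps on labelled vertices, then edges, then squares, treating one from each orbit of these translations. On a cell whose labels all equal $k$, use $e(\theta_k)$. On any other cell, extend arbitrarily from the boundary, which is possible because $S^2$ is simply connected.

There are finitely many orbits. So we can choose distinct odd primes $p,q$ such that
\begin{equation}\label{eq:slow}
|M_t(\theta)-M_t(\theta')|<\eps\quad\text{for all $t$, whenever }\|\theta-\theta'\|\le2/\min\{p,q\}.
\end{equation}
Put $R=4\max\{p,q\}$.

\emph{Step 2: the factors.} For small $\sigma>0$, let $D_\omega$ be the digraph on the unit sphere $S\subseteq\CC^n$ with an arc $xx'$ whenever $|x'-\omega x|<\sigma$. Suppose it has a proper colouring with $c$ colours, where $2n-1\ge c(p-1)$. The distances to the colour classes define a continuous map $S\to\RR^c$. By the Borsuk--Ulam theorem for $\ZZ_p$ (see~\cite{Mat03}), this map is constant on some orbit of $\omega$. That gives a monochromatic arc. So $\chi(D_\omega)$ tends to infinity with $n$, uniformly in $\sigma$.

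The vertices of $G$ are the directed walks $(x_{-R},\dots,x_R)$ in $D_\omega$. Two of them are adjacent if they are the initial and final parts of a directed walk with one more arc. Thus $G$ is obtained from $D_\omega$ by taking the arc graph $2R$ times. A $c$-colouring of an arc graph gives a $2^c$-colouring of the digraph, by recording the colours on the outgoing arcs of each vertex. Hence $\chi(G)>N$ for large $n$, independently of $\sigma$. Define $H$ from $\eta$ in the same way. Fix such an $n$ for both, and take $u$ from Lemma~\ref{lem:S3}.

A vertex $((x_j),(y_l))$ of $G\times H$ determines an array
\[v(j,l)=\big((-1)^ju_1(x_j,y_l),\ (-1)^lu_2(x_j,y_l)\big),\qquad|j|,|l|\le R.\]
Two adjacent vertices have arrays $v$ and $-v(\cdot+\zeta)$ for some $\zeta\in\{\pm1\}^2$, where $v$ is extended to the union of the two boxes. By taking $\sigma$ small, we make $v(j,l)$ uniformly as close as we like to
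\[\big(e(j/p)\,v_1(0),\ e(l/q)\,v_2(0)\big).\]
It now suffices to define $F(v)\in S^2$ so that $F(-v)=-F(v)$ and $|F(v)-F(v(\cdot+\zeta))|<\eps$.

\emph{Step 3: the local rule.} If $|v_2(0)|\le\frac14$, put $F(v)=v_1(0)/|v_1(0)|$. If $|v_1(0)|\le\frac14$, put $F(v)=v_2(0)/|v_2(0)|$.

In the remaining case, write $v_k(z)=|v_k(z)|\,e(\theta_k(z))$, with $\theta(j,l)$ within $1/R$ of $\theta(0)+(j/p,l/q)$. This determines $\theta$ up to a constant in $(2\ZZ)^2$. For $w\in\ZZ^2$, put $t(w)=1$ if some $z$ in the box has $\|\theta(z)-w\|\le\frac12$ and $|v_1(z)|\ge|v_2(z)|$. Otherwise put $t(w)=2$. Define
\[F(v)=M_t(\theta(0)).\]
By (b), this does not depend on the choice of $\theta$. Negating $v$ adds $(1,1)$ to $\theta$, so (b) also gives $F(-v)=-F(v)$.

Compare $v$ with $v'=v(\cdot+\zeta)$. Suppose first that both fall under the third case. We may use $\theta(\cdot+\zeta)$ for $v'$. If $\|w-\theta(0)\|\le2$, the points $z=(j,l)$ with $\|\theta(z)-w\|\le\frac12$ exist and satisfy $|j|\le3p$ and $|l|\le3q$. They lie in both boxes, so the two labellings agree at $w$. By (a), $F(v')=M_t(\theta(\zeta))$, and~\eqref{eq:slow} applies.

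Suppose next that one of $v,v'$ falls under the first case. Then $|v_1|>|v_2|$ on both boxes, and all relevant labels are $1$. By (a), both values of $F$ are given by the first formula. They differ by less than $\eps$, by~\eqref{eq:slow} for the constant labelling. The second case is symmetric.
\end{proof}

This completes the proof of Theorem~\ref{thm:weak}. For $K=K_4$, whose group is $\ZZ_2$, it confirms the bound announced by Raanes.

\begin{corollary}
The Kneser graph $K(n,k)$ is multiplicative if and only if $n\le2k+1$. The circular clique $K_{p/q}$ is multiplicative if and only if $p/q<4$.
\end{corollary}

\begin{proof}
For $n\le2k+1$ the Kneser graph is square-free, and the positive statements are those of~\cite{Wro17,Tar05}. For $n\ge2k+2$ its box complex is simply connected (see~\cite{Mat03}), so (iii) fails. For $p/q\ge4$ we have $K_4\to K_{p/q}$, so (i) fails.
\end{proof}

\begin{remark}\label{rem:gap}
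The local rule cannot be avoided by the route taken in~\cite{Raa26}. There $\ZZ_2\times\ZZ_p$ acts on $S^2\subseteq\RR\oplus\CC$, with $\ZZ_2$ negating $\RR$ and $\ZZ_p$ rotating $\CC$. It is asserted that every finite free complex maps equivariantly to this sphere.

Take $S^1\times S^5$, with $\ZZ_2$ acting on the first factor and $\ZZ_p$ on the second. Given such a map, each $x\in S^1$ yields a $\ZZ_p$-map $S^5\to S^2$. This pulls the tangent bundle back to an oriented plane bundle on $S^5/\ZZ_p$, whose Euler class $\xi\in H^2(S^5/\ZZ_p)=\ZZ_p$ does not depend on $x$. Passing from $x$ to $-x$ composes the map with a reflection. So $\xi=-\xi$, and hence $\xi=0$. But $\xi^2$ is the first Pontryagin class of the bundle associated with $\RR\oplus\CC$, which is non-zero in $H^4(S^5/\ZZ_p)=\ZZ_p$.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:helly}}\label{app:helly}

A graph is \emph{Helly} if any pairwise intersecting balls have a common vertex. It is \emph{clique-Helly} if the same holds for maximal cliques. We use two results.
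\begin{itemize}[itemsep=0pt]
\item A connected clique-Helly graph with simply connected clique complex is Helly~\cite[Theorem~3.5]{CCHO20}.
\item A group that acts properly and cocompactly on a locally finite Helly graph is biautomatic~\cite{CCGHO}.
\end{itemize}
All graphs below are locally finite, so it suffices to consider finite families.

By (U1), $\tau$ maps the traces at each vertex bijectively to the traces at its image. So $U$ is locally Helly. Form $U^+$ by attaching a pendant vertex $v'$ to each vertex $v$. It is still simply connected. It is also locally Helly, since the new traces are singletons or whole neighbourhoods.

Write each edge of $U^+$ as $ab$, with $a$ even and $b$ odd. Let $Q$ be the graph on these edges in which $ab$ and $a^*b^*$ are adjacent if $a\sim b^*$ and $a^*\sim b$. The maximal cliques of $Q$ are the edge sets $A\times B$ of maximal complete bipartite subgraphs. The products of simplices on the same pairs $(A,B)$ cover a component of the box complex of $U^+$, and this cover has the same nerve. That component is simply connected~\cite{Mat17}. By the nerve theorem, so is the clique complex of $Q$.

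We show that $Q$ is clique-Helly. Otherwise take a minimal pairwise intersecting family of maximal cliques $A_l\times B_l$ with no common element. It has at least three members. For $i=1,2,3$, choose $a_ib_i$ lying in all members except the $i$th. Any two of these edges lie in a common member, so $a_i\sim b_j$ for all $i,j$. Every $s\in\bigcup_lB_l$ is adjacent to $a_i$ for at least two indices $i$. So the traces $N(b_1)\cap N(s)$ intersect pairwise, and they have a common vertex $a$. By maximality, $a$ lies in every $A_l$. Symmetrically, some $b$ lies in every $B_l$. Then $ab$ is a common element, a contradiction.

Hence $Q$ is Helly. The group $\pi(K)$ acts on it properly and cocompactly, so it is biautomatic.

Finally, let $B(v_i,r_i)$ be pairwise intersecting half-balls of $U$. They all lie in one colour class. Consecutive edges of a walk are equal or adjacent in $Q$. So every edge incident with $B(v_i,r_i)$ is within distance $r_i+1$ of $v_iv_i'$ in $Q$. These balls of $Q$ therefore intersect pairwise, and they have a common element $g$.

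Take a walk of length $r_i+1$ from $v_iv_i'$ to $g$ in $Q$, allowing stationary steps. Choosing odd and even ends alternately, we obtain a walk of length $r_i+1$ in $U^+$ from $v_i'$ to an end of $g$. Deleting its first edge leaves a walk of length $r_i$ from $v_i$. The end of $g$ that it reaches lies in the colour class of the half-balls, so it is the same for every $i$. Folding the pendant edges into $U$ turns this end into a common vertex of the $B(v_i,r_i)$.\qed

\end{document}
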